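\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\IN}{\mathbb N}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\Ra}{\Rightarrow}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\HN}{\mathcal{HN}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Haar-null $G_\delta$-sets need not be openly Haar-null}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Each openly Haar-null set in the sense of Solecki lies in a Haar-null $G_\delta$-set. We show that the converse fails in every non-locally compact Polish group $X$ with an invariant metric, in particular in every non-locally compact Abelian Polish group. Such a group contains a $G_\delta$-set $A$ whose two-sided translates are null for every convolution of two continuous probability measures, although each open neighborhood of $A$ contains a translate of every compact subset of $X$. If $X$ is Abelian, then $A$ is generically Haar-$1$, and if $X$ is a Banach space, then $A$ is Gaussian null. It follows that a Polish group with an invariant metric is locally compact if and only if all its Haar-null $G_\delta$-sets are openly Haar-null.
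\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The outer regularity of the Lebesgue measure gives two descriptions of its null sets. They are the sets having open neighborhoods of arbitrarily small measure, and they are the subsets of null $G_\delta$-sets. This paper compares the two descriptions in groups that carry no Haar measure.

Following Christensen \cite{Ch} and Mycielski \cite{My}, we call a subset $A$ of a Polish group $X$ \emph{Haar-null} if there are a Borel set $B\supset A$ and a Borel probability measure $\mu$ on $X$ with $\mu(xBy)=0$ for all $x,y\in X$. The first description of null sets leads to a notion due to Solecki \cite{S01}. The set $A$ is \emph{openly Haar-null} if one can choose $\mu$ so that for each $\e>0$ some open set $U\supset A$ satisfies $\mu(xUy)<\e$ for all $x,y\in X$. Cohen and Kallman \cite{CK} studied these sets in arbitrary Polish groups and used them to split many concrete groups into a meager and a Haar-null part.

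Write $\HN$ for the family of Haar-null sets in $X$, $\HN^\circ$ for the family of openly Haar-null sets, and $\HN_\delta$ for the family of subsets of Haar-null $G_\delta$-sets. Then
\begin{equation}\label{eq:chain}
\HN^\circ\subset\HN_\delta\subset\HN,
\end{equation}
see \cite[\S4.5]{EN}. Mycielski \cite{My} asked whether the second inclusion is an equality. Elekes and Vidny\'anszky \cite{EV} proved that it is strict in every non-locally compact Abelian Polish group. Nagy \cite{N} found an example in $\mathbb Z^\w$ that is a difference of two $G_\delta$-sets, and Banakh \cite{B} found one of type $F_\sigma$ in a meta-Abelian group. The theorem of Elekes and Vidny\'anszky was extended to Haar-$\mathcal I$ sets in \cite[\S13]{BGJS}.

All these examples fail to be openly Haar-null because they have no Haar-null $G_\delta$-hull. So they give no information on the first inclusion in \eqref{eq:chain}. As far as we know, the following problem has remained open, even for $\mathbb Z^\w$ and for the Hilbert space.

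\begin{problem}\label{prob:main}
Is every Haar-null $G_\delta$-subset of a Polish group openly Haar-null?
\end{problem}

We show that the answer is negative. A set $U\subset X$ is called \emph{thick} if for each compact set $K\subset X$ there is $t\in X$ with $tK\subset U$. A measure is \emph{continuous} if it vanishes on singletons.

\begin{theorem}\label{t:intro}
Every non-locally compact Polish group $X$ with an invariant metric contains a $G_\delta$-set $A$ such that
\begin{enumerate}
\item[\textup{1)}] $(\mu*\nu)(xAy)=0$ for all $x,y\in X$ and all continuous Borel probability measures $\mu,\nu$ on $X$;
\item[\textup{2)}] every open set $U\supset A$ is thick.
\end{enumerate}
In particular, $A$ is Haar-null but not openly Haar-null.
\end{theorem}

Two ideas in the proof are taken from earlier work. Solecki \cite{S96} used infinite products to fit translates of all compact sets into disjoint closed sets. Elekes and Vidny\'anszky \cite{EV} attached a code of a possible hull to each translate and selected a point of the translate outside the coded set. In our situation the selection must be of type $G_\delta$. This is achieved by making the translates the fibers of a perfect map and selecting the lexicographically least admissible point in each fiber. To handle two-sided translations, we place the fibers so that every selection is a Sidon set.

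Section~\ref{s:Sidon} shows that Borel Sidon sets are Haar-null and Haar-meager in any uncountable Polish group. In Section~\ref{s:pack} we arrange the translates of compact sets. Section~\ref{s:main} contains the construction of the set $A$ and the proof of Theorem~\ref{t:intro}. In Section~\ref{s:cor} we derive a characterization of local compactness and consider Abelian groups and Banach spaces. We do not know whether this characterization holds without an invariant metric, see Problem~\ref{prob:general}.

\section{Preliminaries}

Groups are written multiplicatively, with neutral element $e$. We put $\IN=\{1,2,\dots\}$ and denote the Cantor cube by $2^\IN$. For a sequence $p$, its initial segment of length $n$ is denoted by $p|n$. By a \emph{measure} we always mean a Borel probability measure. The convolution $\mu*\nu$ of two measures on a Polish group is the image of $\mu\times\nu$ under the multiplication map.

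A \emph{Polish group with an invariant metric} is a Polish group $X$ whose topology is induced by a metric $\rho$ satisfying $\rho(axb,ayb)=\rho(x,y)$ for all $a,b,x,y\in X$. All Abelian Polish groups are of this kind. For such a metric, inversion is an isometry and
\begin{equation}\label{eq:prod}
\rho(xy,x'y')\le\rho(x,x')+\rho(y,y')
\end{equation}
for all $x,x',y,y'\in X$. By a theorem of Klee \cite{Klee}, every compatible invariant metric on a Polish group is complete.

The open ball with center $x$ and radius $r$ is denoted by $B(x;r)$. The space $\K(X)$ of nonempty compact subsets of $X$ carries the Hausdorff metric $\rho_H$, which is complete because $\rho$ is complete \cite[\S4.F]{K}.

\begin{lemma}\label{l:balls}
Let $X$ be a non-locally compact Polish group with an invariant metric. For each $r>0$ there is $\delta>0$ such that no ball of radius $r$ can be covered by finitely many balls of radius $\delta$.
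\end{lemma}

\begin{proof}
The ball $B(e;r)$ is not totally bounded, since otherwise its closure would be a compact neighborhood of $e$. So for some $\delta>0$ it cannot be covered by finitely many balls of radius $\delta$. Translations are isometries, so the same $\delta$ works for all balls of radius $r$.
\end{proof}

\begin{lemma}\label{l:thick}
If all open neighborhoods of a subset $A$ of a Polish group $X$ are thick, then $A$ is not openly Haar-null.
\end{lemma}

\begin{proof}
Given a measure $\mu$ on $X$, choose a compact set $K$ with $\mu(K)>\frac12$, see \cite[17.11]{K}. For any open set $U\supset A$ there is $t\in X$ with $tK\subset U$, and then $\mu(t^{-1}U)>\frac12$.
\end{proof}

\section{Smallness of Sidon sets}\label{s:Sidon}

\begin{definition}
A subset $A$ of a group is a \emph{Sidon set} if $x_1^{-1}x_2\ne x_3^{-1}x_4$ for any pairwise distinct points $x_1,x_2,x_3,x_4\in A$.
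\end{definition}

Since $(xay)^{-1}(xa'y)=y^{-1}a^{-1}a'y$, every two-sided translate $xAy$ of a Sidon set $A$ is again a Sidon set.

A Borel subset $A$ of a Polish group $X$ is \emph{Haar-meager} \cite{D}, \cite{EN} if there is a continuous map $f$ from a nonempty compact metrizable space to $X$ such that $f^{-1}(xAy)$ is meager for all $x,y\in X$. The next proposition is a continuous version of the familiar fact that a dense bipartite graph contains a cycle of length four.

\begin{proposition}\label{p:Sidon}
Let $A$ be a Borel Sidon set in an uncountable Polish group $X$. Then
\begin{enumerate}
\item[\textup{1)}] $(\mu*\nu)(xAy)=0$ for all continuous measures $\mu,\nu$ on $X$ and all $x,y\in X$;
\item[\textup{2)}] $A$ is Haar-null and Haar-meager.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $x,y\in X$ and consider the Borel sets
\begin{align*}
R&=\{(u,v)\in X^2:uv\in xAy\},\\
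Q&=\{(u,u',v,v')\in X^4:\{u,u'\}\times\{v,v'\}\subset R\}.
\end{align*}
We have $(uv)^{-1}(uv')=(u'v)^{-1}(u'v')$, and $xAy$ is a Sidon set. Hence for each point of $Q$ two of the four products $uv,uv',u'v,u'v'$ coincide. This means that $Q$ is covered by the four closed sets given by the equations
\begin{equation}\label{eq:degenerate}
u=u',\qquad v=v',\qquad u=u'v'v^{-1},\qquad u=u'v(v')^{-1}.
\end{equation}
Each of these equations expresses one variable through the other three.
\smallskip

1. As $\mu$ and $\nu$ are continuous, the Fubini Theorem shows that the sets \eqref{eq:degenerate} are null for $\mu\times\mu\times\nu\times\nu$. So $Q$ is null. Let $\chi$ be the characteristic function of $R$. Two applications of the Cauchy--Schwarz inequality give
\begin{align*}
0&=\iint\Big(\int\chi(u,v)\chi(u',v)\,d\nu(v)\Big)^2d\mu(u)\,d\mu(u')\\
&\ge\Big(\int\Big(\int\chi(u,v)\,d\mu(u)\Big)^2d\nu(v)\Big)^2\ge\big((\mu\times\nu)(R)\big)^4.
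\end{align*}
Therefore $(\mu*\nu)(xAy)=(\mu\times\nu)(R)=0$.
\smallskip

2. The uncountable Polish space $X$ contains a topological copy $C$ of the Cantor cube. In particular, it carries a continuous measure, and $A$ is Haar-null by the first statement.

We check that the multiplication map $C\times C\to X$ witnesses that $A$ is Haar-meager. Suppose that for some $x,y$ the Borel set $R\cap(C\times C)$ is not meager in $C\times C$. Then it is comeager in $O\times O'$ for some nonempty relatively open sets $O,O'\subset C$. Coordinate projections are open and continuous, so $Q$ is comeager in $O\times O\times O'\times O'$. On the other hand, $C$ has no isolated points, so the closed sets \eqref{eq:degenerate} are nowhere dense in this product. This contradicts the Baire Theorem.
\end{proof}

\section{Translates of compact sets in general position}\label{s:pack}

The construction in this section refines those of \cite{S96} and \cite[Proposition~3.5]{EV}. A related construction in $\mathbb R^\w$ appears in \cite[\S6]{BGJS}.

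A continuous map $\pi:Y\to P$ between metrizable spaces is \emph{perfect} if every sequence $(x_k)$ in $Y$ for which $(\pi(x_k))$ converges in $P$ has a subsequence converging in $Y$. The fibers of a perfect map are compact, and its restriction to a closed subset of $Y$ is perfect.

\begin{theorem}\label{t:pack}
Let $X$ be a non-locally compact Polish group with an invariant metric, and let $L\subset X$ be $\sigma$-compact. There are a closed set $Y\subset X$, a Polish space $P$, a perfect map $\pi:Y\to P$ and a continuous map $\beta:P\to2^\IN$ such that
\begin{enumerate}
\item[\textup{1)}] for any $K\in\K(X)$ and $b\in2^\IN$ there are $p\in P$ and $t\in X$ with $\beta(p)=b$ and $\pi^{-1}(p)=tK$;
\item[\textup{2)}] $x_1^{-1}x_2\ne x_3^{-1}x_4$ for any points $x_1,x_2,x_3,x_4\in Y$ lying in pairwise distinct fibers of $\pi$;
\item[\textup{3)}] the set $\Delta=\{x^{-1}y:x,y\in Y,\ \pi(x)\ne\pi(y)\}$ is meager in $X$ and disjoint from $L$.
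\end{enumerate}
\end{theorem}

\begin{proof}
Fix a countable dense set $D\subset X$ and let $\F$ be the countable family of its nonempty finite subsets. After enlarging $L$, we may assume that $L$ is dense and is the union of an increasing sequence $(L_n)_{n\in\IN}$ of compact sets with $e\in L_n=L_n^{-1}$.

Put $r_0=1$. By Lemma~\ref{l:balls}, we can choose positive numbers $r_n\le\frac12r_{n-1}$, $n\in\IN$, so that
\begin{itemize}
\item[$(*)$] no ball of radius $r_{n-1}$ can be covered by finitely many balls of radius $20r_n$.
\end{itemize}
Note that $\sum_{i\ge n}r_i\le2r_n$. For each $n\in\IN$ choose a finite set $\Lambda_n$ such that $e\in\Lambda_n=\Lambda_n^{-1}$ and every point of $L_n$ lies within distance $r_n$ of $\Lambda_n$.

Give $\F\times\{0,1\}$ the discrete topology and consider the closed subspace
$$P=\big\{(F_i,b_i)_{i\in\IN}\in(\F\times\{0,1\})^\IN:\rho_H(F_i,F_{i+1})<r_i\text{ for all }i\in\IN\big\}$$
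of its countable power. The space $P$ is Polish. For $p=(F_i,b_i)_{i\in\IN}\in P$ put $\beta(p)=(b_i)_{i\in\IN}$. The map $\beta$ is continuous. The sequence $(F_i)_{i\in\IN}$ is Cauchy in $\K(X)$, and its limit $K_p$ satisfies
\begin{equation}\label{eq:Kp}
\rho_H(K_p,F_n)\le2r_n\quad\text{for all }n\in\IN.
\end{equation}

For $n\ge0$ let $S_n=\{p|n:p\in P\}$. This set is countable, so it has a linear order $\prec$ in which every element has finitely many predecessors.

We shall choose points $t_s\in X$ for all $s\in\bigcup_{n\ge 0}S_n$, by induction on $n$ and, for fixed $n$, by induction along $\prec$. Once $t_s$ has been chosen for a sequence $s=(F_i,b_i)_{i\le n}$ with $n\ge1$, we put
$$E_s=t_sF_n.$$

Start with $t_\emptyset=e$. Let $n\ge1$ and $s=(F_i,b_i)_{i\le n}\in S_n$. Assume that $t_{s'}$ is known for all $s'\in S_{n-1}$ and for all $s'\in S_n$ with $s'\prec s$. The set
$$Z_s=\Lambda_n\cup\bigcup\{E_{s'}\cup E_{s'}^{-1}:s'\in S_n,\ s'\prec s\}$$
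is finite and contains $e$. By $(*)$, there is a point
$$t_s\in B(t_{s|(n-1)};r_{n-1})\setminus\bigcup\{B(zf^{-1};20r_n):z\in Z_sZ_sZ_s,\ f\in F_n\}.$$
This completes the inductive step. By the invariance of $\rho$,
\begin{equation}\label{eq:far}
\rho(x,z)\ge20r_n\quad\text{for all }s\in S_n,\ x\in E_s\text{ and }z\in Z_sZ_sZ_s.
\end{equation}

For $p\in P$ the sequence $(t_{p|n})_{n\in\IN}$ is Cauchy. Its limit $t_p$ satisfies $\rho(t_p,t_{p|n})\le2r_n$ for all $n\in\IN$. Define
$$Y_p=t_pK_p\qquad\text{and}\qquad Y=\bigcup_{p\in P}Y_p.$$
From \eqref{eq:prod} and \eqref{eq:Kp} we obtain
\begin{equation}\label{eq:approx}
\rho_H(Y_p,E_{p|n})\le4r_n\quad\text{for all }p\in P\text{ and }n\in\IN.
\end{equation}

\begin{claim}\label{cl:pair}
Let $p,q\in P$ and $n\in\IN$ satisfy $p|n\ne q|n$. Then $\rho(x^{-1}y,l)\ge11r_n$ for all $x\in Y_p$, $y\in Y_q$ and $l\in L_n$. In particular, $\rho(x,y)\ge11r_n$.
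\end{claim}

\begin{proof}
By \eqref{eq:approx} and the choice of $\Lambda_n$, there are $\tilde x\in E_{p|n}$, $\tilde y\in E_{q|n}$ and $\tilde l\in\Lambda_n$ with
$$\rho(x,\tilde x)\le4r_n,\qquad\rho(y,\tilde y)\le4r_n,\qquad\rho(l,\tilde l)\le r_n.$$
The invariance of $\rho$ gives
$$\rho(\tilde x^{-1}\tilde y,\tilde l)=\rho(\tilde y,\tilde x\tilde l)=\rho(\tilde x,\tilde y\tilde l^{-1}).$$
If $p|n\prec q|n$, then $\tilde x,\tilde l\in Z_{q|n}$ and \eqref{eq:far} applies to the second expression. If $q|n\prec p|n$, then $\tilde y,\tilde l^{-1}\in Z_{p|n}$ and \eqref{eq:far} applies to the third one. In both cases the common value is at least $20r_n$. By \eqref{eq:prod}, we get $\rho(x^{-1}y,l)\ge20r_n-9r_n=11r_n$. The last assertion is the case $l=e$.
\end{proof}

By Claim~\ref{cl:pair}, the sets $Y_p$ are pairwise disjoint. So there is a map $\pi:Y\to P$ with $\pi^{-1}(p)=Y_p$ for all $p\in P$. The same claim shows that
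\begin{equation}\label{eq:cont}
\pi(x)|n=\pi(y)|n\quad\text{whenever }x,y\in Y\text{ and }\rho(x,y)<11r_n.
\end{equation}
Hence $\pi$ is continuous.

\begin{claim}
The map $\pi$ is perfect and the set $Y$ is closed in $X$.
\end{claim}

\begin{proof}
Let $(x_k)$ be a sequence in $Y$ such that $\pi(x_k)\to p\in P$. Fix $n\in\IN$. For all large $k$ we have $\pi(x_k)|n=p|n$, and then $\rho(x_k,Y_p)\le8r_n$ by \eqref{eq:approx}. So $\rho(x_k,Y_p)\to0$. Since $Y_p$ is compact, a subsequence of $(x_k)$ converges to a point of $Y_p$. Thus $\pi$ is perfect.

Now let a sequence $(x_k)$ in $Y$ converge to a point $x\in X$. By \eqref{eq:cont}, for each $n$ the sequence $(\pi(x_k)|n)_k$ is eventually constant. So $(\pi(x_k))$ converges in $(\F\times\{0,1\})^\IN$, and its limit belongs to the closed set $P$. By the first part of the proof, a subsequence of $(x_k)$ converges in $Y$. Hence $x\in Y$.
\end{proof}

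We can now verify the three conditions of the theorem.
\smallskip

1. Given $K\in\K(X)$ and $b=(b_i)_{i\in\IN}\in2^\IN$, choose sets $F_i\in\F$ with $\rho_H(F_i,K)<\frac12r_i$. Then $p=(F_i,b_i)_{i\in\IN}$ belongs to $P$, and $K_p=K$. So $\beta(p)=b$ and $\pi^{-1}(p)=t_pK$.
\smallskip

2. Let $x_1,x_2,x_3,x_4\in Y$ lie in pairwise distinct fibers. Take $n$ so large that the four sequences $s_i=\pi(x_i)|n$ are pairwise distinct. By \eqref{eq:approx}, there are points $z_i\in E_{s_i}$ with $\rho(x_i,z_i)\le4r_n$. Since translations and inversion are isometries, the number $d=\rho(z_1^{-1}z_2,z_3^{-1}z_4)$ can be written in four ways:
$$d=\rho(z_1,z_2z_4^{-1}z_3)=\rho(z_2,z_1z_3^{-1}z_4)=\rho(z_3,z_4z_2^{-1}z_1)=\rho(z_4,z_3z_1^{-1}z_2).$$
Let $s_j$ be the $\prec$-largest of $s_1,s_2,s_3,s_4$. The points $z_i$ with $i\ne j$ and their inverses belong to $Z_{s_j}$. Applying \eqref{eq:far} to the $j$-th expression, we get $d\ge20r_n$. Now \eqref{eq:prod} yields
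$$\rho(x_1^{-1}x_2,x_3^{-1}x_4)\ge20r_n-16r_n>0.$$

3. The set $\Delta$ is the union of the sets
$$\Delta_n=\{x^{-1}y:x,y\in Y,\ \pi(x)|n\ne\pi(y)|n\},\qquad n\in\IN.$$
Fix $n\in\IN$ and $l\in L$, and choose $m\ge n$ with $l\in L_m$. Since $\Delta_n\subset\Delta_m$, Claim~\ref{cl:pair} shows that $B(l;11r_m)$ does not meet $\Delta_n$. So the closure of $\Delta_n$ is disjoint from the dense set $L$, and $\Delta_n$ is nowhere dense. Consequently, $\Delta$ is meager and $\Delta\cap L=\emptyset$.
\end{proof}

\section{A Sidon $G_\delta$-set with thick neighborhoods}\label{s:main}

We need the classical fact that a perfect map has a transversal of type $G_\delta$. Since the Borel class is essential here, we include the proof.

\begin{lemma}\label{l:select}
Let $M$ be a closed subset of a separable metric space $(X,\rho)$ and let $\pi:M\to P$ be a perfect map to a metrizable space. Then there is a set $A\subset M$ of type $G_\delta$ in $X$ that meets each nonempty fiber of $\pi$ in exactly one point.
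\end{lemma}

\begin{proof}
Let $\{d_i:i\in\IN\}$ be dense in $X$. The continuous functions $\varphi_i=\rho(\cdot,d_i)$ separate the points of $X$. Order $X$ lexicographically: $y<x$ if $\varphi_i(y)<\varphi_i(x)$ for the first $i$ with $\varphi_i(y)\ne\varphi_i(x)$.

Each nonempty compact set $C_0\subset X$ has a least element in this order. Indeed, let $C_i$ be the set of points at which $\varphi_i$ attains its minimum on $C_{i-1}$. The nonempty compact sets $C_i$ decrease, and a point of their intersection is the least element of $C_0$.

Let $A$ consist of the least elements of the nonempty fibers of $\pi$. Then $A=M\setminus\bigcup_{i,m\in\IN}N_{i,m}$, where $N_{i,m}$ is the set of all $x\in M$ for which some $y\in M$ satisfies
\begin{equation}\label{eq:lex}
\pi(y)=\pi(x),\qquad\varphi_j(y)=\varphi_j(x)\text{ for all }j<i,\qquad\varphi_i(y)\le\varphi_i(x)-\tfrac1m.
\end{equation}
It suffices to show that each $N_{i,m}$ is closed. Let points $x_k\in N_{i,m}$ converge to $x\in M$, and for each $k$ choose $y_k\in M$ so that the pair $(x_k,y_k)$ satisfies \eqref{eq:lex}. Then $\pi(y_k)=\pi(x_k)\to\pi(x)$. As $\pi$ is perfect, a subsequence of $(y_k)$ converges to some $y\in M$. The conditions \eqref{eq:lex} pass to the limit, so $x\in N_{i,m}$.
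\end{proof}

\begin{theorem}\label{t:main}
Let $X$ be a non-locally compact Polish group with an invariant metric, and let $L\subset X$ be $\sigma$-compact. There are a $G_\delta$-set $A\subset X$ and a continuous map $\lambda:A\to2^\IN$ such that
\begin{enumerate}
\item[\textup{1)}] $A$ is a Sidon set;
\item[\textup{2)}] $A^{-1}A$ is meager and $A^{-1}A\cap L\subset\{e\}$;
\item[\textup{3)}] for each $c\in2^\IN$, every open subset of $X$ containing $\lambda^{-1}(c)$ is thick.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $Y$, $P$, $\pi$ and $\beta$ from Theorem~\ref{t:pack}. Let $\{V_i:i\in\IN\}$ be a base of the topology of $X$. To a sequence $b\in2^\IN$ assign the open set
$$U(b)=\bigcup\{V_i:i\in\IN,\ b_{2i}=1\}.$$
Every open subset of $X$ is of this form, and $U(b)$ does not depend on the odd coordinates of $b$. The set $\{(b,x):x\in U(b)\}$ is open in $2^\IN\times X$. Hence
$$M=\big\{x\in Y:x\notin U\big(\beta(\pi(x))\big)\big\}$$
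is closed in $Y$, and therefore in $X$. The restriction of $\pi$ to $M$ is perfect. By Lemma~\ref{l:select}, there is a $G_\delta$-set $A\subset M$ containing exactly one point of each nonempty set of the form
$$M\cap\pi^{-1}(p)=\pi^{-1}(p)\setminus U(\beta(p)),\qquad p\in P.$$
For $x\in A$ let $\lambda(x)=(b_{2i-1})_{i\in\IN}$, where $b=\beta(\pi(x))$. The map $\lambda$ is continuous.
\smallskip

1, 2. Distinct points of $A$ lie in distinct fibers of $\pi$. So $A$ is a Sidon set by Theorem~\ref{t:pack}(2), and $A^{-1}A\subset\Delta\cup\{e\}$. The group $X$ is not discrete, so $\{e\}$ is nowhere dense. The second statement now follows from Theorem~\ref{t:pack}(3).
\smallskip

3. Fix $c\in2^\IN$, an open set $U\supset\lambda^{-1}(c)$ and a nonempty compact set $K\subset X$. Choose $b\in2^\IN$ with $U(b)=U$ and $(b_{2i-1})_{i\in\IN}=c$. By Theorem~\ref{t:pack}(1), there are $p\in P$ and $t\in X$ with $\beta(p)=b$ and $\pi^{-1}(p)=tK$. Then
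$$M\cap\pi^{-1}(p)=tK\setminus U.$$
If this set were nonempty, it would contain a point $a\in A$. This point would satisfy $\lambda(a)=c$ and $a\notin U$, contrary to the choice of $U$. So $tK\subset U$, and $U$ is thick.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:intro}]
Let $A$ be the set given by Theorem~\ref{t:main} for $L=\{e\}$. It is a Borel Sidon set, so Proposition~\ref{p:Sidon} gives the condition (1) and shows that $A$ is Haar-null. The condition (2) follows from Theorem~\ref{t:main}(3). By Lemma~\ref{l:thick}, $A$ is not openly Haar-null.
\end{proof}

\begin{remark}
The fibers of $\lambda$ partition the Haar-null set $A$ into continuum many $G_\delta$-sets, none of which is openly Haar-null.
\end{remark}

\section{Some consequences}\label{s:cor}

For groups with an invariant metric, Problem~\ref{prob:main} has the following complete answer.

\begin{theorem}\label{t:char}
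Let $X$ be a Polish group with an invariant metric. The following are equivalent:
\begin{enumerate}
\item[\textup{1)}] $X$ is locally compact;
\item[\textup{2)}] $\HN^\circ=\HN_\delta$;
\item[\textup{3)}] every $G_\delta$-subset of $X$ that is both Haar-null and Haar-meager is openly Haar-null;
\item[\textup{4)}] every $G_\delta$-subset of $X$ that is both Haar-null and Haar-meager has an open neighborhood that is not thick.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Ra(2)$ Let $h$ be a left Haar measure on $X$ (not normalized). A sufficiently small closed ball $N$ centered at $e$ is compact and invariant under conjugation. So $h(Nx)=h(xN)=h(N)$ for all $x\in X$, which shows that $h$ is also right-invariant. In a locally compact Polish group, the Haar-null sets are exactly the sets of Haar measure zero, see \cite{EN}.

Define a measure $\mu$ by $\mu(B)=h(B\cap N)/h(N)$. Given a Haar-null set $A$ and $\e>0$, use the outer regularity of $h$ to find an open set $U\supset A$ with $h(U)<\e\,h(N)$. Then $\mu(xUy)\le h(U)/h(N)<\e$ for all $x,y\in X$. Thus $\HN\subset\HN^\circ$, and \eqref{eq:chain} gives (2).
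\smallskip

The implication $(2)\Ra(3)$ is immediate, and $(3)\Ra(4)$ follows from Lemma~\ref{l:thick}.
\smallskip

$(4)\Ra(1)$ If $X$ is not locally compact, then the $G_\delta$-set from Theorem~\ref{t:main} is Haar-null and Haar-meager by Proposition~\ref{p:Sidon}, while all its open neighborhoods are thick.
\end{proof}

Together with the theorem of Elekes and Vidny\'anszky \cite{EV}, this shows that in a non-locally compact Abelian Polish group both inclusions in \eqref{eq:chain} are strict.

In Abelian groups our example is small in a much stronger sense. Following \cite{BGJS}, a subset $A$ of an Abelian Polish group $(X,+)$ is called \emph{generically Haar-$1$} if the continuous maps $f:2^\IN\to X$ satisfying $|f^{-1}(A+x)|\le1$ for all $x\in X$ form a comeager subset of the function space $C(2^\IN,X)$. It is proved in \cite[\S16]{BGJS} that $A$ has this property whenever $A-A$ is meager. So Theorem~\ref{t:main} has the following consequence.

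\begin{corollary}
Every non-locally compact Abelian Polish group contains a generically Haar-$1$ set of type $G_\delta$ that is not openly Haar-null.
\end{corollary}

A Borel subset of a separable Banach space is \emph{Gaussian null} if it is null for every non-degenerate Gaussian measure.

\begin{corollary}
Every infinite-dimensional separable Banach space contains a Gaussian null $G_\delta$-set all of whose open neighborhoods are thick.
\end{corollary}

\begin{proof}
Let $A$ be the set from Theorem~\ref{t:intro}. Let $\gamma$ be a non-degenerate Gaussian measure, say the distribution of a random vector $\xi$ with mean $m$. Let $\gamma'$ be the distribution of $\frac12m+\frac1{\sqrt2}(\xi-m)$. Then $\gamma=\gamma'*\gamma'$. Any nonzero continuous linear functional maps $\gamma'$ to a normal distribution of positive variance, so $\gamma'$ is continuous. By Theorem~\ref{t:intro}(1), $\gamma(A)=0$.
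\end{proof}

Proposition~\ref{p:Sidon} and Lemma~\ref{l:select} need no invariant metric. The proof of Theorem~\ref{t:pack} does need one, to control the errors in products by \eqref{eq:prod}. So the following problem remains.

\begin{problem}\label{prob:general}
Does every non-locally compact Polish group contain a Haar-null $G_\delta$-set that is not openly Haar-null?
\end{problem}

\end{document}
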